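\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\FS}{\mathrm{FS}^{\mathrm{op}}}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Col}{Col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Generalized Representation Stability in Algebraic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

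\begin{document}

\begin{abstract}
We study generalized representation stability for spaces of $n$ points lying in a common fiber of a morphism of complex varieties. If the points may coincide, we prove that stability holds, up to a period, for every morphism and in every homological degree. The same is true for every sequence of closed subvarieties of $X^n$ preserved by permuting, deleting and repeating points. If the points must be distinct, we prove that the first homology can encode an arbitrary Diophantine equation. In particular, representation stability of fiberwise configuration spaces is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to B$ be a morphism of complex quasi-projective varieties. The \textbf{fiber power} $X^n_B$ is the space of tuples $(x_1,\ldots,x_n)\in X^n$ with $f(x_1)=\cdots=f(x_n)$. The \textbf{fiberwise configuration space} $F_n(X/B)\subseteq X^n_B$ is the open subset where the $x_s$ are distinct. The symmetric group $\Sn_n$ acts on both spaces, and we ask how their homology in a fixed degree depends on $n$.

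When $B$ is a point and $X$ is smooth and connected, both sequences are representation stable in the sense of Church and Farb \cite{C,CF}, because their cohomology groups form finitely generated $\FI$-modules \cite{CEF}. The method extends to bundles with connected fibers, such as the universal smooth curve \cite{J}. A general morphism, however, has fibers whose components split, merge and disappear. The Betti numbers can then grow exponentially, and finitely generated $\FI$-modules no longer suffice. For sequences of exponential growth, Ramos introduced a generalized form of representation stability, modeled on the category $\FI_d$ of injections with a $d$-colored complement.

\begin{thm}[\cite{R}]
Let $V$ be a finitely generated $\FI_d$-module over $\Q$, and write $c_\lambda$ for the multiplicity of the irreducible representation $S^\lambda$ in $V_{|\lambda|}$. Then:
\begin{enumerate}
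\item the partitions with $c_\lambda\neq0$ have a bounded number of boxes below row $d$;
\item for each $\lambda$, the multiplicity $c_{\lambda+(l^d)}$ is constant for $l\gg0$;
\item for each $\lambda$, the multiplicity $c_{\lambda+(l)}$ is a polynomial of degree $\leq d-1$ for $l\gg0$.
\end{enumerate}
\end{thm}

Here $\lambda+(l^d)$ is obtained by adding $l$ boxes to each of the first $d$ rows. Our purpose is to find out whether this pattern governs algebraic families. The answer depends on whether the points are allowed to coincide.

Call a sequence of finite dimensional rational $\Sn_n$-representations $V_n$, with multiplicities $c_\lambda$, \textbf{quasi-polynomially stable} if the following two conditions hold.
\begin{enumerate}
\item[(S1)] There are finitely many polynomials $p_1,p_2,\ldots$ with $\dim V_n=\sum_j p_j(n)j^n$ for $n\gg0$.
\item[(S2)] For some $r$, we have $c_\lambda=0$ whenever $\lambda$ has more than $r$ rows, and otherwise
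\[
c_\lambda=\sum_{\nu} g_{\nu,1}(\lambda_1)\cdots g_{\nu,r}(\lambda_r).
\]
Here the sum is finite, and each $g_{\nu,j}:\N\to\Q$ is a fixed function which eventually agrees with a quasi-polynomial.
\end{enumerate}
Condition (S2) describes all the multiplicities, for all $n$, by a finite amount of data. In particular, they are eventually quasi-polynomial when any collection of rows is lengthened.

Our first theorem makes no smoothness, flatness or properness assumption. We write $\FS$ for the opposite of the category of finite sets and surjections. It acts on fiber powers by repeating points.

\begin{thmab}\label{powers}
Let $f:X\to B$ be a morphism of complex quasi-projective varieties, or more generally a continuous semialgebraic map of locally compact semialgebraic sets. For every $i$ and every commutative Noetherian ring $k$, the groups $H_i(X^n_B;k)$ form a finitely generated $\FS$-module. The sequence $H_i(X^n_B;\Q)$ is quasi-polynomially stable.

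If $f$ is proper and its fibers have at most $d$ connected components, then in addition:
\begin{enumerate}
\item the partitions with $c_\lambda\neq0$ have a bounded number of boxes below row $d$;
\item $c_{\lambda+(l^d)}$ is periodic for $l\gg0$;
\item $c_{\lambda+(l)}$ is a quasi-polynomial of degree $\leq d-1$ for $l\gg0$.
\end{enumerate}
\end{thmab}

The period cannot be removed. For the squaring map of $\C^*$, the group $H_0(X^n_B;\Q)$ is the space of $\Z/2$-coinvariants of $(\Q^2)^{\otimes n}$, and it contains $S^{(l,l)}$ exactly when $l$ is even.

Theorem \ref{powers} implies a statement in which no base variety appears.

\begin{thmab}\label{closed}
Let $X$ be a complex quasi-projective variety, and let $Z_n\subseteq X^n$, for $n\geq1$, be Zariski closed subsets which are preserved by permuting, deleting and repeating coordinates. For every $i$ and every commutative Noetherian ring $k$, the groups $H_i(Z_n;k)$ form a finitely generated $\FS$-module. The sequence $H_i(Z_n;\Q)$ is quasi-polynomially stable.
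\end{thmab}

This applies, for instance, to $n$-tuples of points of projective space lying on a hypersurface of given degree, and to commuting $n$-tuples in a complex algebraic group.

For a single manifold, one proves stability for configuration spaces by comparing them with Cartesian powers. One might therefore expect Theorem \ref{powers} to extend to $F_n(X/B)$. It does not, and the failure is already visible in the fundamental group.

\begin{thmab}\label{wild}
Let $P\in\Z[t_1,\ldots,t_r]$, and set
\[
\Gamma_n(P)=\bigoplus_{c:[n]\to\{0,1,\ldots,r\}}\Z\big/P\big(|c^{-1}(1)|,\ldots,|c^{-1}(r)|\big)\Z,
\]
with $\Sn_n$ permuting the summands. From $P$ one can effectively construct:
\begin{enumerate}
\item a polynomial map $\C^m\to\C^N$ of degree $\leq3$, with integer coefficients, such that for all $n\geq2$ the space $F_n(\C^m/\C^N)$ is connected and
\[
\pi_1\big(F_n(\C^m/\C^N)\big)\cong\Gamma_n(P);
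\]
\item connected Zariski closed subsets $Z_n\subseteq(\C^{m'})^n$ with $\pi_1(Z_n)\cong\Gamma_n(P)$, defined by imposing a fixed finite list of equations of degree $\leq2$ on each point $x_s$ and on each pair $(x_s,x_t)$ with $s\neq t$.
\end{enumerate}
The isomorphisms are $\Sn_n$-equivariant.
\end{thmab}

\begin{corab}\label{undec}
Let $F_n$ be the spaces in Theorem \ref{wild}(1). Then
\[
b_1(F_n)=\sum_{\substack{a\in\N^r,\ |a|\leq n\\P(a)=0}}\frac{n!}{(n-|a|)!\,a_1!\cdots a_r!},
\]
and $b_1(F_n/\Sn_n)$ is the number of $a\in\N^r$ with $|a|\leq n$ and $P(a)=0$. There is no algorithm which decides, given a polynomial map of degree $\leq3$ with integer coefficients, whether $H^1(F_n;\Q)$ is a finitely generated $\FI$-module.
\end{corab}

For $P=t_1-t_2$, the number $b_1(F_n)$ is the central trinomial coefficient. It has order $3^n/\sqrt n$, which violates (S1). For $P=t_1-t_2^2$, the multiplicity of the trivial representation is asymptotic to $\sqrt n$, which violates (S2). Neither sequence can come from a finitely generated $\FI_d$-module or $\FS$-module.

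The second part of Theorem \ref{wild} shows that Theorem \ref{closed} is false without the hypothesis on repeating coordinates. The sets $Z_n$ there are symmetric wide-matrix varieties in the sense of Draisma, Eggermont and Farooq, who proved that the number of $\Sn_n$-orbits of irreducible components of such a variety is eventually quasi-polynomial \cite{DEF}. We see that their theorem has no analog for the first Betti number. The maps which we construct are not flat, and we do not settle whether the same behavior occurs for smooth morphisms.

We now describe the closest earlier work. The Noetherian property of $\FS$-modules is due to Sam and Snowden \cite{SS}. Tosteson used it to prove stability for the homology of the moduli spaces of stable curves \cite{T1}. He also described the characters of finitely generated $\FS$-modules \cite{T2}. Proposition \ref{mult} below is closely related to that description, and to work of Feigin, Kanel-Belov and Khoroshkin on modules of tensor fields \cite{FKK}. We give a direct proof of the form we need, using the link between $\FS$ and vector fields developed by Sam, Snowden and Tosteson \cite{SST}. Configuration spaces attached to a morphism are studied in the Grothendieck ring of varieties in \cite{Mot}. Realizing a finite simplicial complex by a union of complex affine subspaces is a standard device (see, for example, \cite{KK}). The main new ingredient in Theorem \ref{wild} is Proposition \ref{group}. It shows that a fiber component with room for only one point can be used to count the points on the other components.

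\section{Basic Definitions and Notation}

\subsection{Symmetric Groups and Free $\FI_d$-Modules}

We write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,\ldots\}$. Varieties may be reducible, and their homology is taken in the classical topology. For $a\in\N^r$ we set $|a|=\sum a_j$, $a!=\prod a_j!$ and $\Sn_a=\prod\Sn_{a_j}$.

If $V=(V_n)$ is a sequence of rational $\Sn_n$-representations with multiplicities $c_\lambda$, then Young's rule gives
\begin{equation}\label{young}
\sum_{a\in\N^r}\dim\big(V_{|a|}\big)_{\Sn_a}\,t^a=\sum_\lambda c_\lambda s_\lambda(t_1,\ldots,t_r),
\end{equation}
where $s_\lambda$ is the Schur polynomial. When $\lambda$ has at most $r$ rows, $c_\lambda$ is the coefficient of $\prod_j t_j^{\lambda_j+r-j}$ in the product of (\ref{young}) with $\prod_{i<j}(t_i-t_j)$.

For a finite dimensional $\Sn_j$-representation $W$, the free $\FI_d$-module $M(W)$ is finitely generated, and
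\[
M(W)_n=\Ind_{\Sn_j\times\Sn_{n-j}}^{\Sn_n}W\boxtimes(\Q^d)^{\otimes(n-j)}.
\]

\subsection{$\FS$-Modules}

\begin{definition}
An \textbf{$\FS$-module} over $k$ is a contravariant functor $V$ from finite sets and surjections to $k$-modules. We write $V_n=V([n])$. It is \textbf{finitely generated} if some finite set of elements lies in no proper submodule. Modules over the product category $(\FS)^r$ are defined in the same way.
\end{definition}

The empty set is an isolated object of $\FS$, so including it does not affect any finiteness statement.

For a finite set $A$, let $Q_A(T)=k[A^T]$, with surjections acting by precomposition. The module $Q_A$ is generated by the injective maps $T\to A$, so it is finitely generated. The span of the surjective maps is a direct summand, and it is the representable module at $A$. It follows that every finitely generated $\FS$-module has a finite filtration whose graded pieces are subquotients of $Q_{[m]}$, for some $m$.

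\begin{theorem}[\cite{SS}, Sections 4.3 and 8]\label{noeth}
Over a Noetherian ring, every submodule of a finitely generated $(\FS)^r$-module is finitely generated. Over a field, the dimensions of a finitely generated $\FS$-module satisfy (S1).
\end{theorem}

\section{Representation Stability and Fiber Powers}

\subsection{Multiplicities in $\FS$-Modules}

In this subsection we work over $\Q$. Our goal is the following.

\begin{proposition}\label{mult}
Every finitely generated $\FS$-module over $\Q$ is quasi-polynomially stable.
\end{proposition}

Let $A=A_1\sqcup\cdots\sqcup A_r$ be a finite set, and let $R=\Q[y_\alpha:\alpha\in A]$. We grade $R$ by $\N^r$, giving $y_\alpha$ the $i$-th basis vector as its degree when $\alpha\in A_i$. Write $\partial_\alpha=\partial/\partial y_\alpha$, and set
\[
e_{l,i}=\sum_{\alpha\in A_i}y_\alpha^{l+1}\partial_\alpha\qquad(l\geq0).
\]
By a \textbf{$\g$-module} we mean an $\N^r$-graded vector space with finite dimensional pieces, equipped with operators $e_{l,i}$, for $l\geq1$, of the same degrees as these. Submodules are always graded. A submodule of $R$ is therefore also preserved by the Euler operators $e_{0,i}$.

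Let $Q$ be the finitely generated $(\FS)^r$-module whose value on $T=(T_1,\ldots,T_r)$ has as a basis the tuples $c$ of maps $T_i\to A_i$. Define $q:Q(T)\to R$ by $q(c)=\prod_{s}y_{c(s)}$, where $s$ runs over $\bigsqcup T_i$. If $|T_i|=a_i$, then $q$ identifies the $\Sn_a$-coinvariants of $Q(T)$ with $R_a$.

\begin{lemma}\label{witt}
If $V$ is a submodule of $Q$, then $q(V)$ is a $\g$-submodule of $R$. The $\g$-submodules of $R$ satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
We have $e_{l,i}q(v)=\sum_{s\in T_i}q(g_s^*v)$, where $g_s$ is a surjection whose fiber over $s$ has $l+1$ elements and whose other fibers are singletons. This proves the first claim.

For a function $m:\bigsqcup T_i\to\N$, define the differential operator
\[
D_{T,m}=\sum_c\prod_s y_{c(s)}^{m(s)+1}\prod_s\partial_{c(s)}.
\]
Let $(T',m')$ be obtained by adding to $T_i$ a point at which $m'$ takes the value $l$. The Leibniz rule gives
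\[
e_{l,i}D_{T,m}=D_{T',m'}+\sum_{s\in T_i}(m(s)+1)D_{T,\,m+l\cdot1_s}.
\]
By induction on the size of $T$, each $D_{T,m}$ lies in the algebra generated by the $e_{l,i}$ with $l\geq0$.

For $u\in R_a$, put $\tilde u=\frac1{a!}\sum_c\big(\prod_s\partial_{c(s)}u\big)\,c\in Q(T)$, where $|T_i|=a_i$. Then $q(\tilde u)=u$. If $g$ is a tuple of surjections onto $T$ with fibers of sizes $m(s)+1$, then $q(g^*\tilde u)=D_{T,m}u/a!$. Hence, for any $\g$-submodule $N\subseteq R$, the submodule of $Q$ generated by the $\tilde u$ with $u\in N$ has image exactly $N$ under $q$. A strictly ascending chain in $R$ would thus give one in $Q$, contrary to Theorem \ref{noeth}.
\end{proof}

Let $\Rat$ be the ring obtained from $\Z[t_1,\ldots,t_r]$ by inverting all the elements $1-t_i^j$ with $j\geq1$. Write $H_N$ for the Hilbert series of a graded space $N$. We call a $\g$-module \textbf{rational} if the Hilbert series of each of its subquotients lies in $\Rat$. This class of modules is closed under subquotients, extensions and shifts of the grading.

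\begin{lemma}\label{rational}
The $\g$-module $R$ is rational.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\varnothing$ being clear.

First, $R/\mu R$ is rational for every monomial $\mu$. Indeed, monomial ideals are submodules, and $R/\mu R$ has a finite filtration with pieces $\mu'R/\mu'y_\alpha R$ for monomials $\mu'$. Write $\mu'=y_\alpha^s\mu''$, where $\mu''$ lies in the polynomial ring $R'$ on the variables other than $y_\alpha$. This piece is then a shift of the submodule $\mu''R'$ of $R'$, which is rational by induction.

It suffices to show that $H_N\in\Rat$ for each submodule $N\subseteq R$. Choose $i$ with $A_i\neq\varnothing$, and abbreviate $e_l=e_{l,i}$. Let $\Omega=\bigoplus_j\Omega^j$ be the exterior algebra over $R$ on symbols $\xi_\alpha$, $\alpha\in A_i$, with $\deg\xi_\alpha=\deg y_\alpha$. It is a $\g$-module through the action on coefficients. For $m\geq0$ define
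\[
\delta_m=\sum_{\alpha\in A_i}\xi_\alpha y_\alpha^m\partial_\alpha,\qquad
p_m=\sum_{\alpha\in A_i}y_\alpha^m\xi_\alpha\frac{\partial}{\partial\xi_\alpha},\qquad
\iota=\sum_{\alpha\in A_i}y_\alpha\frac{\partial}{\partial\xi_\alpha}.
\]
These operators commute with $e_{l,i'}$ for $i'\neq i$, and they satisfy
\[
[e_l,\delta_m]=(m-l-1)\delta_{l+m},\qquad[p_l,\delta_m]=\delta_{l+m},\qquad\iota\delta_m+\delta_m\iota=e_m+p_m.
\]
Let $W^j\subseteq\Omega^j$ be spanned by the elements
\begin{equation}\label{forms}
\delta_{m_1}\cdots\delta_{m_j}u=\sum_{\alpha_1,\ldots,\alpha_j}\xi_{\alpha_1}\cdots\xi_{\alpha_j}\,y_{\alpha_1}^{m_1}\cdots y_{\alpha_j}^{m_j}\,\partial_{\alpha_1}\cdots\partial_{\alpha_j}u\qquad(u\in N).
\end{equation}
Thus $W^0=N$. Since $p_l$ and $\iota$ kill $N$, the relations show that $\bigoplus W^j$ is preserved by all of the operators above. Now $\iota\delta_0+\delta_0\iota$ acts in degree $a$ as multiplication by $a_i$. The complex $(W^\bullet,\delta_0)$ is therefore exact in the degrees with $a_i>0$, and
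\[
\sum_{j=0}^{|A_i|}(-1)^jH_{W^j}=H_N|_{t_i=0}.
\]
The right side is the Hilbert series of the image of $N$ in $R/(y_\alpha:\alpha\in A_i)$, so it lies in $\Rat$. It remains to treat $W^j$ for $j\geq1$.

Let $z$ be the injective operator on $\Omega^j$ which multiplies the coefficient of $\xi_{\alpha_1}\cdots\xi_{\alpha_j}$ by $y_{\alpha_1}\cdots y_{\alpha_j}$. By (\ref{forms}), it preserves $W^j$. We have $z^se_l=e_lz^s-sp_lz^s$, so the spaces $\{w\in\Omega^j:z^sw\in W^j\}$ form an ascending chain of $\g$-submodules. By Lemma \ref{witt}, this chain stabilizes at some $s\geq1$, with value $\widetilde W$. Then
\[
z^s\widetilde W\subseteq W^j\subseteq\widetilde W,\qquad z^h\widetilde W=\widetilde W\cap z^h\Omega^j\quad(h\geq1).
\]
Hence $\widetilde W/z^h\widetilde W$ embeds in $\Omega^j/z^h\Omega^j$. This is a finite sum of shifts of modules $R/\mu R$, so it is rational. Taking $h=1$ gives $(1-t_i^j)H_{\widetilde W}\in\Rat$. Taking $h=s$ gives $H_{\widetilde W}-H_{W^j}\in\Rat$. Thus $H_{W^j}\in\Rat$.
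\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
Condition (S1) is part of Theorem \ref{noeth}. Multiplicities are additive in exact sequences, so it is enough to prove (S2), with $r=m$, for submodules $V\subseteq Q_{[m]}$.

The constituents of $(\Q^m)^{\otimes n}$ have at most $m$ rows. Take $r=m$, and let each $A_i$ be a copy of $[m]$. Then $T\mapsto V(\bigsqcup T_i)$ is a submodule of $Q$. Because taking coinvariants is exact, its image under $q$ has Hilbert series (\ref{young}). By Lemmas \ref{witt} and \ref{rational} this series lies in $\Rat$, and so does its product with $\prod_{i<j}(t_i-t_j)$. Every element of $\Rat$ is a finite sum of products $h_1(t_1)\cdots h_r(t_r)$, where the coefficients of each $h_j$ are eventually quasi-polynomial. Extracting the coefficient of $\prod_jt_j^{\lambda_j+r-j}$ gives (S2).
\end{proof}

\subsection{The Proof of Theorem \ref{powers}}

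We use two facts from real algebraic geometry \cite[Chapter 9]{BCR}. First, a compact semialgebraic set has a semialgebraic triangulation in which finitely many given semialgebraic subsets are unions of open simplices. Second, by Hardt's theorem, the target of a continuous semialgebraic map has a finite semialgebraic partition over whose parts the map is semialgebraically trivial. The trivializations can be chosen compatibly with finitely many given semialgebraic subsets of the source.

Suppose first that $X$ and $B$ are compact. Choose a triangulation $K$ of $B$ such that $f$ is trivial over each open simplex. Then choose a triangulation $L$ of $X$ in which the preimage of each open simplex of $K$ is a union of open simplices. We do not require $f$ to be simplicial. By the \textbf{combinatorial type} of these choices, we mean the abstract complexes $K$ and $L$ together with the record of which open simplices of $L$ map into which open simplices of $K$.

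\begin{lemma}\label{compact}
In this situation, the $\FS$-module $T\mapsto H_i(X_B^T;k)$ is finitely generated. Its isomorphism class depends only on the combinatorial type.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $K$, let $U_\sigma$ be its open star, let $W_\sigma=f^{-1}(U_\sigma)$, and let $Y_\sigma$ be the fiber of $f$ over a point of the open simplex $\sigma$. The projection $\pi:X^T_B\to B$ is proper and is trivial over each open simplex. The sheaves $R^q\pi_*\Z$ are therefore constant on open simplices, and their stalks are the cohomology groups of the fibers. For such a sheaf, the sections over $U_\sigma$ are identified with the stalk along $\sigma$, and the higher cohomology over $U_\sigma$ vanishes \cite[Proposition 8.1.4]{KS}.

It follows that $Y_\sigma^T\subseteq\pi^{-1}(U_\sigma)$ induces an isomorphism on integral cohomology, and hence on homology. By the case $|T|=1$ and the K\"unneth theorem, so does $Y_\sigma^T\subseteq W_\sigma^T$. The inclusion
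\[
\pi^{-1}(U_\sigma)\subseteq W_\sigma^T
\]
is therefore a homology isomorphism, and it is natural in both $\sigma$ and $T$.

Let $N_\sigma$ be the nerve of the poset of open simplices of $L$ contained in the open set $W_\sigma$, and let $N_{\sigma,q}$ be its finite set of $q$-simplices, including the degenerate ones. Barycentric subdivision gives homotopy equivalences $|N_\sigma|\subseteq W_\sigma$, compatibly with inclusions. The homology of $|N_\sigma|^T$ is computed, naturally in $T$, by the complex with terms $k[(N_{\sigma,q})^T]$.

Now cover $X^T_B$ by the preimages of the open stars of the vertices of $K$. The preceding comparisons show that the Mayer--Vietoris double complex of this cover is naturally quasi-isomorphic to the double complex of $\FS$-modules
\begin{equation}\label{double}
C_{p,q}=\bigoplus_{\dim\sigma=p}Q_{N_{\sigma,q}}.
\end{equation}
This double complex is determined by the combinatorial type. Its terms are finitely generated, so its homology is finitely generated in each degree by Theorem \ref{noeth}.
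\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Since $X$ and $B$ are locally compact, we may assume that they are closed in Euclidean spaces. Set $X_\rho=\{x\in X:\|x\|\leq\rho\}$. If $f$ is proper, use $X_\rho=\{x\in X:\|f(x)\|\leq\rho\}$ instead. In both cases $X_\rho$ and $B_\rho=f(X_\rho)$ are compact. Let $\mathcal X\to\mathcal B$ be the map between the total spaces of these two families over the $\rho$-line.

Partition $\mathcal B$ so that $\mathcal X\to\mathcal B$ is trivial over each part. Apply Hardt's theorem to the projection of $\mathcal B$ to the line, compatibly with this partition, and triangulate one fiber. Over some ray $J=(\rho_0,\infty)$, this identifies $\mathcal B$ with $|K|\times J$, in such a way that each open simplex times $J$ lies in a single part. Next apply Hardt's theorem to the projection of $\mathcal X$ to $J$, compatibly with the preimages of these sets, and again triangulate one fiber. We find that for all large $\rho$ the maps $X_\rho\to B_\rho$ admit the same combinatorial type.

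By Lemma \ref{compact}, the modules $V^\rho(T)=H_i((X_\rho)^T_{B_\rho};k)$ are all isomorphic to one finitely generated module when $\rho$ is large. In particular, they are generated on sets of size at most some $n_0$, independent of $\rho$. Every compact subset of $X^T_B$ lies in some $(X_\rho)^T_{B_\rho}$, so
\[
H_i(X_B^T;k)=\varinjlim_\rho V^\rho(T).
\]
This module is thus also generated on sets of size at most $n_0$. Each of its values is a finitely generated $k$-module, because $X^T_B$ is semialgebraic. Hence it is finitely generated, and Proposition \ref{mult} gives quasi-polynomial stability.

Finally, let $f$ be proper with at most $d$ components in each fiber, and let $k=\Q$. For each $n$, the representation $H_i(X^n_B)$ is a quotient of $V^\rho_n$ for large $\rho$. Its multiplicities are therefore bounded by those of a single module $V^\rho$. By (\ref{double}), these are in turn bounded by the multiplicities of a fixed finite sum of sequences $H_q(Y^n)$, where $Y$ is a fiber of $f$. The K\"unneth theorem gives
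\[
H_q(Y^n)\cong\bigoplus_{j\leq q}\Ind_{\Sn_j\times\Sn_{n-j}}^{\Sn_n}W_j\boxtimes H_0(Y)^{\otimes(n-j)}
\]
for some representations $W_j$ independent of $n$. As $\dim H_0(Y)\leq d$, this is a subrepresentation of $\bigoplus_jM(W_j)_n$. Ramos's theorem now gives (1). It also shows that $c_{\lambda+(l^d)}$ is bounded and that $c_{\lambda+(l)}=O(l^{d-1})$. Both functions are eventually quasi-polynomial by (S2), which proves (2) and (3).
\end{proof}

\subsection{The Proof of Theorem \ref{closed}}

The hypothesis says that $T\mapsto Z_T\subseteq X^T$ is a contravariant functor for all maps of nonempty finite sets. We first cover it by a fiber power.

\begin{lemma}\label{cover}
There are a projective variety $B$ and a closed subset $Y\subseteq X\times B$ such that $Z_n=\bigcup_{b\in B}Y_b^n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Embed $X$ in $\mathbb P^m$. The closures of the $Z_n$ satisfy the same hypothesis, and they meet $X^n$ in $Z_n$. We may therefore assume that $X=\mathbb P^m$. Call $W\subseteq\mathbb P^m$ \emph{admissible} if $W^n\subseteq Z_n$ for all $n$. A tuple lies in $Z_n$ exactly when its set of entries is admissible.

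The multihomogeneous ideals $I_n$ of the $Z_n$ form an increasing chain of $\Sn_n$-invariant ideals in the polynomial rings on $(m+1)\times n$ matrices. Such a chain stabilizes \cite{Co,HS}: there is an $e$ such that, for $n\geq e$, the ideal $I_n$ is generated by the translates of $I_e$. So $W$ is admissible if and only if $W^e\subseteq Z_e$.

By Zorn's lemma, every admissible set lies in a maximal one. If $W$ is maximal, then $x\in W$ if and only if the generators of $I_e$ vanish on all tuples with entries in $W\cup\{x\}$. These are homogeneous conditions on $x$, of degree at most some $D$ independent of $W$. Hence $W$ is the zero set of a linear space of forms of degree $D$.

Such linear spaces are parametrized by a finite union of Grassmannians, and those with admissible zero set form a constructible subset. Partition this subset into finitely many locally closed varieties over which the family of zero schemes is flat. Let $B$ be the closure of their images in the Hilbert scheme of $\mathbb P^m$, and let $Y\to B$ be the universal family. The map $Y^e_B\to B$ is flat, hence open, so the preimage of a dense subset of $B$ is dense. Since $Z_e$ is closed, every fiber $Y_b$ is admissible. Every maximal admissible set is a fiber, and the lemma follows.
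\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The map $Y^T_B\to Z_T$ is proper, surjective and natural in $T$. Its $(p+1)$-fold fiber product is $(Y^{(p)})^T_{B^{p+1}}$, where
\[
Y^{(p)}=\{(x,b_0,\ldots,b_p):x\in Y_{b_0}\cap\cdots\cap Y_{b_p}\}.
\]
By descent for proper surjections \cite[Section 5.3]{D}, the augmentation from this simplicial space to $Z_T$ is an isomorphism on integral cohomology. All the groups involved are finitely generated, so it is an isomorphism on homology as well. We obtain a first quadrant spectral sequence of $\FS$-modules
\[
E^1_{p,q}=H_q\big((Y^{(p)})^T_{B^{p+1}};k\big)\Longrightarrow H_{p+q}(Z_T;k).
\]
Its terms are finitely generated by Theorem \ref{powers}. We conclude by Theorem \ref{noeth} and Proposition \ref{mult}.
\end{proof}

\section{Configuration Spaces and Diophantine Equations}

We prove Theorem \ref{wild} in two steps. We first give a presentation of $\Gamma_n(P)$ which is uniform in $n$. We then realize every presentation of this kind by a family of varieties.

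\subsection{Palettes and Colored Presentations}

\begin{definition}
A \textbf{palette} is a finite set $A$ of colors, at most one of which is declared to be \textbf{thin}. A \textbf{morphism} of palettes is a map which sends non-thin colors to non-thin colors. We write $\Col_n(A)$ for the set of maps $[n]\to A$ which use the thin color at most once. This set is covariant in $A$, and contravariant for injections of $[n]$.
\end{definition}

The colors will be the components of a fiber, and a thin color will be an isolated point.

\begin{definition}
A \textbf{colored presentation} consists of finitely many generators and relators. Each generator $g$ has a palette $A_g$ with no thin color. Each relator has a palette $A$ and is a nonempty word $g_1(\phi_1)^{\pm1}\cdots g_s(\phi_s)^{\pm1}$, where $\phi_j:A\to A_{g_j}$ are maps.

The \textbf{$n$-th group} of the presentation has a generator $g(c)$ for each $g$ and each $c\in\Col_n(A_g)$. It has a relation
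\[
g_1(\phi_1c)^{\pm1}\cdots g_s(\phi_sc)^{\pm1}=1
\]
for each relator and each $c\in\Col_n(A)$.
\end{definition}

\begin{proposition}\label{group}
From $P$ one can effectively construct a colored presentation whose $n$-th group is $\Sn_n$-equivariantly isomorphic to $\Gamma_n(P)$ for every $n$.
\end{proposition}

\begin{proof}
For all pairs of generators $g,g'$, including $g=g'$, we include the commutator $[g(\mathrm{pr}_1),g'(\mathrm{pr}_2)]$ as a relator with palette $A_g\times A_{g'}$. The groups are then abelian, and we write them additively. We extend $c\mapsto g(c)$ linearly to $\Z[A_g^n]=(\Z^{A_g})^{\otimes n}$.

Let $A=\{0,1,\ldots,r\}$, with no thin color. Let $L=\Z^A$ have basis $e_0,\ldots,e_r$, and let $U=L^{\otimes n}$. We use the basis $v_0=e_0$, $v_i=e_i-e_0$ of $L$, and the resulting basis $v_c=\bigotimes_sv_{c(s)}$ of $U$. For $i\in[r]$, define an operator $\theta_i$ on $U$ by
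\[
\theta_iv_c=|c^{-1}(i)|\,v_c.
\]
Then $\Gamma_n(P)=U/P(\theta_1,\ldots,\theta_r)U$.

\emph{Claim.} Given a generator $g$ with palette $A$, and $i\in[r]$, one can add generators and relators without changing the groups, so that a new generator $g'$ with palette $A$ satisfies $g'(u)=g((1-\theta_i)u)$ for all $u\in U$.

To prove this, add $g'$ together with a generator $h$ whose palette is $A^+=A\sqcup\{z\}$. Put $w=e_z-e_i$, so that $\Z^{A^+}=L\oplus\Z w$. Let $I\subseteq(\Z^{A^+})^{\otimes n}$ be spanned by the pure tensors having at least two factors equal to $w$. Besides the commutators, we add three relators.

The first has palette $A^+\sqcup\{a,b\}$, with no thin color. It is
\[
h(\phi_{zz})-h(\phi_{zi})-h(\phi_{iz})+h(\phi_{ii}),
\]
where $\phi_{\alpha\beta}$ fixes $A^+$ and sends $a,b$ to $\alpha,\beta$. For a coloring $c$ with $c^{-1}(a)=S$ and $c^{-1}(b)=T$, it says that $h$ kills
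\[
(e_z^{\otimes S}-e_i^{\otimes S})\otimes(e_z^{\otimes T}-e_i^{\otimes T})\otimes\bigotimes_{s\notin S\cup T}e_{c(s)}.
\]
These tensors lie in $I$, and those with $|S|=|T|=1$ span $I$. So this relator says exactly that $h(I)=0$.

The second has palette $A^+$ with $z$ declared \emph{thin}. It is $h(\mathrm{id})-g(\epsilon)$, where $\epsilon$ fixes $A$ and sends $z$ to $0$. The colorings which use $z$ at most once span
\[
J=L^{\otimes n}\oplus\bigoplus_{s=1}^nL^{\otimes(s-1)}\otimes\Z w\otimes L^{\otimes(n-s)},
\]
which is a complement to $I$. This relator says that $h=g\circ\epsilon$ on $J$. The first two relators thus express $h$ in terms of $g$, and impose no condition on $g$.

The third has palette $A$. It is $g'(\mathrm{id})-h(\psi)$, where $\psi:A\to A^+$ sends $i$ to $z$ and fixes the other colors. It expresses $g'$ in terms of $h$, so the groups are unchanged.

Now $\psi(v_i)=v_i+w$, and $\psi(v_j)=v_j$ for $j\neq i$. Modulo $I$, the tensor $\psi(v_c)$ is therefore $v_c$ plus the sum of the tensors obtained by replacing one factor $v_i$ by $w$. Since $\epsilon(w)=e_0-e_i=-v_i$, we get
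\[
g'(v_c)=g\big(v_c-|c^{-1}(i)|\,v_c\big).
\]
This proves the claim.

Write $P=\sum_\mu p_\mu\prod_i(1-t_i)^{\mu_i}$ with $p_\mu\in\Z$. Begin with a single generator $g$ with palette $A$, so that the $n$-th group is $U$. By repeated use of the claim, introduce generators $g_\mu$ with $g_\mu(u)=g(\prod_i(1-\theta_i)^{\mu_i}u)$. Finally, if $P\neq0$, add the relator $\sum_\mu p_\mu g_\mu(\mathrm{id})$ with palette $A$. The $n$-th group becomes $U/P(\theta)U$.
\end{proof}

\subsection{Diagrams of Palettes and Their Varieties}

Let $\Pi$ be a finite poset, and let $\pi\mapsto A_\pi$ be a functor from $\Pi$ to palettes. Let $\Po_n$ be the set of pairs $(\pi,c)$ with $c\in\Col_n(A_\pi)$. We order it by declaring $(\pi,c)\leq(\pi',c')$ when $\pi\leq\pi'$ and $c'$ is the image of $c$. We write $|\Po_n|$ for its order complex.

\begin{lemma}\label{poset}
For every colored presentation there is such a functor for which $|\Po_n|$ is connected and has the $n$-th group as its fundamental group, naturally with respect to injections of $[n]$.
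\end{lemma}

\begin{proof}
Forget the palettes and form the presentation complex, with one vertex, a loop for each generator and a polygon for each relator. Its barycentric subdivision is a regular CW complex. Let $\Pi$ be the set of cells of this subdivision, with $\pi\leq\pi'$ when $\pi'$ is a face of $\pi$.

Give the original vertex a palette with one non-thin color. Give each cell lying in an open loop or an open polygon the palette of that generator or relator. If $\pi\leq\pi'$ lie in the same original open cell, the map $A_\pi\to A_{\pi'}$ is the identity. If $\pi'$ is the original vertex, it is the constant map. Otherwise $\pi$ lies in a polygon and meets $\pi'$ along one side of that polygon. If this is the $j$-th side, we use $\phi_j$.

Then $\Po_n$ is the poset of cells in the barycentric subdivision of the presentation complex of the $n$-th group. So $|\Po_n|$ is homeomorphic to that complex.
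\end{proof}

For a finite poset $\Po$, define
\[
\Aff(\Po)=\Big\{x\in\C^{\Po}:\sum_px_p=1,\ \ x_px_{p'}=0\text{ for incomparable }p,p'\Big\}.
\]
This is the union of the affine spaces $\Aff(\tau)$, as $\tau$ ranges over the nonempty chains of $\Po$. It deformation retracts onto $|\Po|$ by
\begin{equation}\label{retract}
x_p\longmapsto(1-t)x_p+t\,\frac{|x_p|}{\sum_{p'}|x_{p'}|}\qquad(0\leq t\leq1).
\end{equation}
Throughout this homotopy, the support of a point stays inside its initial support.

Set $B=\Aff(\Pi)$ and $X_0=\Aff(\Po_1)$. Let $f_0:X_0\to B$ be the linear map which sums the coordinates lying over each $\pi$. For $b\in B$, write $A_b$ for the palette of the least element of the support of $b$. A chain in $\Po_n$ is determined by its image in $\Pi$ and the coloring at its least element. Hence $f_0^{-1}(b)=A_b$, and a point of $\Aff(\Po_n)$ is a pair $(b,c)$ with $c\in\Col_n(A_b)$.

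Call an element $(\pi,\alpha)$ of $\Po_1$ thin if $\alpha$ is thin. The $n$ projections $\Po_n\to\Po_1$ give an injective linear map $\Aff(\Po_n)\to X_0^n$. It is a closed embedding on each $\Aff(\tau)$, so it is a homeomorphism onto its image
\[
Z_n=\{(x_1,\ldots,x_n)\in(X_0)^n_B:\ x_{s,v}\,x_{t,v}=0\text{ for }s\neq t\text{ and }v\text{ thin}\}.
\]

Finally, define
\[
X=\{(x,u)\in X_0\times\C^2:x_vu=0\text{ for all thin }v\},\qquad f(x,u)=f_0(x).
\]
A non-thin color never maps to a thin one. So the point $(b,\alpha)$ of $X_0$ has a thin element in its support exactly when $\alpha$ is thin. The fiber $f^{-1}(b)$ therefore consists of a plane for each non-thin color of $A_b$, and a point for the thin color if there is one. It follows that
\[
F_n(X/B)=\left\{((b,c),u)\in Z_n\times(\C^2)^n:\ \begin{array}{l}u_s=0\text{ if }c(s)\text{ is thin},\\ u_s\neq u_t\text{ if }s\neq t\text{ and }c(s)=c(t)\end{array}\right\}.
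\]

\begin{proposition}\label{realize}
If $|\Po_n|$ is connected, then so is $F_n(X/B)$, and the projection $F_n(X/B)\to Z_n$ induces an isomorphism on fundamental groups.
\end{proposition}

\begin{proof}
Write $F=F_n(X/B)$, and let $F'\subseteq F$ be the subset where all the $u_s$ are distinct. For $p=(\pi,c)\in\Po_n$, let $E_p\subseteq(\C^2)^n$ be the linear subspace where $u_s=0$ if $c(s)$ is thin. Then $E_p\subseteq E_{p'}$ for $p\leq p'$. At most one $u_s$ is required to vanish on $E_p$, so each equation $u_s=u_t$ has complex codimension $2$ there. The subset $E'_p\subseteq E_p$ where the $u_s$ are distinct is thus connected and simply connected.

Apply (\ref{retract}) while keeping $u$ fixed. This deformation retracts $F'$ onto
\[
\bigcup_\tau|\tau|\times E'_{\min\tau},
\]
which is the homotopy colimit of the spaces $E'_p$ over $\Po_n$. By van Kampen's theorem, $F'$ is connected and $F'\to Z_n$ is an isomorphism on fundamental groups. It remains to show that $F$ is connected and that $\pi_1(F')\to\pi_1(F)$ is surjective.

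For a chain $\tau$, put $L_\tau=\Aff(\tau)\times E_{\min\tau}\subseteq X^n_B$. If $\sigma\subseteq\tau$, then $L_\sigma\cap L_\tau=\Aff(\sigma)\times E_{\min\tau}$. Let $L$ be an affine space of either kind. The complements of $F'\cap L$ and $F\cap L$ in $L$ are algebraic sets of codimension at least $2$. Both $F'\cap L$ and $F\cap L$ are therefore nonempty, connected and simply connected. The $L_\tau$ cover $F$, so $F$ is connected.

Any loop in $F$ based in $F'$ is homotopic to a semialgebraic loop. Subdivide this loop so that the support of its $Z_n$-coordinate is a constant chain $\tau_j$ on the $j$-th open interval. Let $\sigma_j$ be the support at the $j$-th division point, which is contained in the supports on the adjacent intervals. The loop is then a concatenation of paths in
\[
L_{\sigma_0},\ L_{\tau_1},\ L_{\sigma_1},\ L_{\tau_2},\ \ldots,
\]
where the paths in the $L_{\sigma_j}$ are constant. For each consecutive pair $L_\sigma,L_\tau$, join the junction point to $F'$ by a path in $F\cap L_\sigma\cap L_\tau$, and insert this path followed by its reverse. The loop becomes a concatenation of paths, each of which lies in one set $F\cap L$ and has its endpoints in $F'\cap L$. Each of these is homotopic, relative to its endpoints, to a path in $F'\cap L$. This proves surjectivity.
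\end{proof}

\subsection{The Proofs of Theorem \ref{wild} and Corollary \ref{undec}}

\begin{proof}[Proof of Theorem \ref{wild}]
Apply Lemma \ref{poset} to the presentation of Proposition \ref{group}. The resulting sets $Z_n$ are homotopy equivalent to $|\Po_n|$, and their equations have the required form. This proves (2). Proposition \ref{realize} then gives $\pi_1(F_n(X/B))\cong\Gamma_n(P)$. These groups are abelian, so base points play no role, and all the maps we have used are $\Sn_n$-equivariant.

The variety $X$ is cut out of some $\C^m$ by integer polynomials $g_1,\ldots,g_s$ of degree at most $2$, and $f$ is the restriction of a linear map with integer coefficients. Define
\[
\Phi:\C^m\to\C^N,\qquad\Phi(y)=\big(f(y),\ g_1(y),\ldots,g_s(y),\ g_1(y)\,y,\ldots,g_s(y)\,y\big).
\]
If $y\notin X$, then some $g_j(y)$ is nonzero, and $\Phi(y)$ determines $y$. If $y\in X$, then the fiber of $\Phi$ through $y$ is the fiber of $f|_X$ through $y$. Hence $F_n(\C^m/\C^N)=F_n(X/B)$ for $n\geq2$. Every step of the construction is effective, which proves (1).
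\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
For $n\geq2$, the space $H^1(F_n;\Q)=\mathrm{Hom}(\Gamma_n(P),\Q)$ is the permutation representation on those maps $c:[n]\to\{0,\ldots,r\}$ for which $a=(|c^{-1}(1)|,\ldots,|c^{-1}(r)|)$ is a zero of $P$. Counting these maps gives $b_1(F_n)$. Counting their $\Sn_n$-orbits gives $b_1(F_n/\Sn_n)$.

Given $P$, regard it as a polynomial in one additional, unused variable. If $P$ has no zero in nonnegative integers, then $H^1(F_n;\Q)=0$ for $n\geq2$, and the $\FI$-module is finitely generated. Otherwise it has infinitely many zeros, so the multiplicity of the trivial representation in $H^1(F_n;\Q)$ is unbounded. By the case $d=1$ of the theorem recalled in the introduction, the $\FI$-module is then not finitely generated. An algorithm as in the statement would therefore decide whether an integer polynomial has a zero in nonnegative integers. This is impossible by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}.
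\end{proof}

\end{document}
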